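# Hot spots in every dimension: rough lip domains and convex domains with sharp vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy and Rohleder proved the hot spots conjecture for piecewise smooth lip domains in $\mathbb R^d$ that satisfy a uniform exterior ball condition. We prove their conclusion for a strictly larger class, with no boundary regularity and no exterior ball condition. We then go beyond the lip condition. On any convex domain with two vertices of opening at most $1/(2d+1)$, the second Neumann eigenfunction attains its extrema exactly at these vertices, and the order $1/d$ is optimal for this conclusion. For smaller openings there are no interior critical points. On an arbitrary convex domain, all extrema and interior critical points lie within a dimensional multiple of the transversal width from the ends of a diameter.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be bounded, open and connected, and put
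$$\mu=\inf\Big\{\int_\Omega|\nabla u|^2\Big/\int_\Omega u^2:\ 0\ne u\in H^1(\Omega),\ \int_\Omega u=0\Big\}.$$
A minimizer is called a *second eigenfunction*. Minimizers exist if $H^1(\Omega)$ embeds compactly in $L^2(\Omega)$. Together with $0$ they form a vector space $E$. They are real analytic and satisfy
$$\int_\Omega\nabla u\cdot\nabla\varphi=\mu\int_\Omega u\varphi\qquad(\varphi\in H^1(\Omega)).\tag{1}$$
Rauch's hot spots conjecture asserts that they attain their extrema only on $\partial\Omega$.

### Known results

In the plane, Atar and Burdzy [2] proved the conjecture for lip domains. A recent preprint [19] proves it for all smooth simply connected planar domains; see [18] for nonsmooth ones. In higher dimensions it fails for some starlike domains in $\mathbb R^3$ [3], and for some convex domains when $d$ is large [10].

For $d\ge3$, positive results are known for cylinders [14] and for certain symmetric domains [9, 15]. Atar [1] found one monotone second eigenfunction when a wedge is invariant under all tangential projections. The strongest result I know without symmetry is the following theorem, which extends work of Yang [23]. Call a vector *admissible* if it has at most one positive and at most one negative coordinate.

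**Theorem (Kennedy–Rohleder [15, Theorem 1.4]).** *Let $\Omega$ be a Lipschitz, piecewise $C^\infty$ domain satisfying a uniform exterior ball condition, whose outer normal is admissible almost everywhere. Then each partial derivative of each second eigenfunction is positive, negative, or identically zero in $\Omega$.*

For planar convex domains, Steinerberger [22] showed that the extrema lie within a constant multiple of the inradius from the ends of a diameter.

### New results

**Definition.** $\Omega$ is a *generalized lip domain* if $z-c$ is admissible whenever $B(c,r)\subset\Omega$ and $z\in\partial B(c,r)\cap\partial\Omega$.

This class contains every domain in the Kennedy–Rohleder theorem. It also contains domains with re-entrant edges, cusps, and nowhere smooth faces (Section 2).

**Theorem A.** *Let $\Omega$ be a generalized lip domain. There are functions $\beta_1,\dots,\beta_d$ on $\Omega$, each strictly positive or identically zero, such that $\partial_iu$ is a constant multiple of $\beta_i$ for every $u\in E$.*

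*In particular, each partial derivative of each second eigenfunction is positive, negative, or identically zero. No second eigenfunction has a critical point in $\Omega$, and $\dim E\le d$.*

Admissible unit vectors lie on finitely many great circles, which is a severe restriction when $d\ge3$. The next theorem has no such restriction. The *opening* of a convex domain $\Omega$ at $A\in\partial\Omega$ is $\sup_{x,y\in\Omega}\angle xAy$.

**Theorem B.** *Let $\Omega\subset\mathbb R^d$ be a bounded convex domain and $u$ a second eigenfunction.*

1. *If the opening at $A$ is at most $1/(2d+1)$, then $\dim E=1$, and $A$ is the unique maximum point or the unique minimum point of $u$ on $\overline\Omega$. If there are two such points, the extrema are attained exactly at them.*
2. *There is $\theta_d>0$, depending only on $d$, such that if two boundary points have opening at most $\theta_d$, then $\nabla u\ne0$ everywhere in $\Omega$.*
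3. *For $d\ge10$, part 1 is false with $17/d$ in place of $1/(2d+1)$.*

Part 1 applies to every convex subdomain of the double cone $\{(x,y)\in\mathbb R\times\mathbb R^{d-1}:(4d+2)|y|<1-|x|\}$ whose closure contains both tips. Parts 1 and 2 apply to every convex polytope, once it is stretched enough in a direction not perpendicular to any edge.

**Theorem C.** *Let $\Omega\subset\mathbb R^d$ be any bounded convex domain. Let $A,A'\in\overline\Omega$ realize its diameter, and let $W$ be the largest distance from a point of $\overline\Omega$ to the line $AA'$. Every global extremum of a second eigenfunction lies within $3(2d+1)W$ of $\{A,A'\}$. Every interior critical point lies within $C_dW$ of $\{A,A'\}$, where $C_d$ depends only on $d$.*

In the plane, $W$ is at most three times the inradius. So Theorem C extends Steinerberger's theorem to all dimensions and to all critical points. The symmetric and mixed problems of [15] are not treated here.

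### Sources of ideas

Theorem A uses a discrete version of the vector Laplacian of [21, 15]. The link between lattice conditions and monotone dynamics is familiar from Holley [12]. Lemma 9 is a gradient comparison in the style of Kröger [16] and Bakry–Qian [4]. The main tool for critical points is Proposition 5. Its proof is inspired by Cheeger–Colding–Minicozzi [7] and by the transformation theorems of [8, 13], but uses none of their results.

## 2. Generalized lip domains

**Lemma 1.** (a) *Every domain in the Kennedy–Rohleder theorem is a generalized lip domain.*

(b) *An open set $\Omega$ satisfies the ball condition in the Definition if and only if it has the following property.*

> **(R)** If $i\ne j$, $ab>0$, and the segments $[x,x+ae_i]$ and $[x,x+be_j]$ lie in $\Omega$, then $x+ae_i+be_j\in\Omega$.

*Proof.* (a) Let $B(c,r)\subset\Omega$ touch $\partial\Omega$ at $z$. Choose boundary points $z_k\to z$ at which the normal $\nu_k$ exists and is admissible. The exterior ball at $z_k$ must be $B(z_k+r_0\nu_k,r_0)$, with $r_0$ independent of $k$.

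Along a subsequence $\nu_k\to\nu$. Then $\nu$ is admissible and $B(z+r_0\nu,r_0)$ misses $\Omega$. This ball is therefore tangent to $B(c,r)$ at $z$, so $z-c=r\nu$.

(b) Assume (R), and suppose that coordinates $i$ and $j$ of $z-c$ are both positive. For small $t>0$, put $x=z-te_i-te_j$. The segments $[x,x+te_i]$ and $[x,x+te_j]$ lie in $B(c,r)$. So (R) gives $z\in\Omega$, a contradiction. Two negative coordinates are excluded in the same way.

Conversely, suppose (R) fails. We may assume $x=0$ and $a,b>0$. Choose $a'>a$ and $b'>b$ such that $[0,a'e_i]$ and $[0,b'e_j]$ lie in $\Omega$. On $\{0\le y_i<a',\ 0\le y_j<b'\}$ define
$$\Phi(y)=-\log(1-y_i/a')-\log(1-y_j/b')+N\sum_{k\ne i,j}y_k^2 .$$
Its sublevel sets are compact, so it has a minimizer $z$ among the points not in $\Omega$.

We have $N\sum_{k\ne i,j}z_k^2\le\Phi(ae_i+be_j)$, and the right side does not depend on $N$. A neighbourhood of the two segments lies in $\Omega$, so $z_i,z_j>0$ for large $N$. Near $z$, the smooth region $\{\Phi<\Phi(z)\}$ lies in $\Omega$. Thus an interior ball touches $\partial\Omega$ at $z$ with outer normal direction $\nabla\Phi(z)$. This vector has two positive coordinates, so the ball condition fails. ∎

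Every open set closed under coordinatewise maximum and minimum satisfies (R). For example, take an open coordinate box and impose the inequalities
$$x_j<\phi_{ij}(x_i)\qquad(i\ne j),$$
where the $\phi_{ij}$ are arbitrary nondecreasing lower semicontinuous functions. Every component of the resulting set is a generalized lip domain. The $\phi_{ij}$ may be singular or have a dense set of jumps.

## 3. Proof of Theorem A

Inequalities between vectors are meant coordinatewise. Let $R=(1-\Delta_N)^{-1}$ be the Neumann resolvent, so that $(Rg,\varphi)_{H^1}=\int g\varphi$ for $\varphi\in H^1(\Omega)$.

### The discrete operator

Put $\Omega^\delta=\{x:x+[-\delta,\delta]^d\subset\Omega\}$, and let $S=\Omega^\delta\cap h\mathbb Z^d$ with $0<h\le\delta/2$.

An *edge* $(z,i)$ has tail $z\in S$ and head $z+he_i\in S$. A *square* $(z,i,j)$, $i<j$, has all four vertices $z$, $z+he_i$, $z+he_j$, $z+he_i+he_j$ in $S$. Applying (R) at every point of the cube $z+[-\delta,\delta]^d$ gives
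$$\text{two distinct edges with a common tail or a common head lie in a square.}\tag{2}$$

Identify vertex functions with step functions on the cubes $z+[0,h)^d$, extended by zero. Identify edge functions with vector-valued step functions in the same way. All discrete inner products have weight $h^d$. Define
$$\mathsf Df(z,i)=\frac{f(z+he_i)-f(z)}h,$$
$$\mathsf Ca(z,i,j)=\frac{a(z,i)+a(z+he_i,j)-a(z+he_j,i)-a(z,j)}h,$$
and $\mathsf H=\mathsf D\mathsf D^*+\mathsf C^*\mathsf C$. Since $\mathsf{CD}=0$,
$$\mathsf D(1+\mathsf D^*\mathsf D)^{-1}=(1+\mathsf H)^{-1}\mathsf D .$$

By (2), the following table lists all nonzero off-diagonal contributions.

| Pair of edges | $h^2\mathsf{DD}^*$ | $h^2\mathsf C^*\mathsf C$ |
|---|---|---|
| Perpendicular, common head or common tail | $1$ | $-1$ |
| Perpendicular, head to tail | $-1$ | $1$ if in a square, otherwise $0$ |
| Collinear, head to tail | $-1$ | $0$ |
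| Opposite sides of a square | $0$ | $-1$ |

Thus $\mathsf H$ is symmetric and positive semidefinite, with nonpositive off-diagonal entries. The entry between edges $(z,i)$ and $(z+he_j,i)$ is $-h^{-2}$ for every $j$. On any fixed compact subset of $\Omega$, for small $\delta$, $\mathsf H$ acts on each component as minus the usual difference Laplacian.

The matrix $(1+\mathsf H)^{-1}$ preserves nonnegativity. Indeed, if $(1+\mathsf H)a=b\ge0$, then
$$\langle(1+\mathsf H)a^-,a^-\rangle=\langle(1+\mathsf H)a^+,a^-\rangle-\langle b,a^-\rangle\le0,$$
so $a^-=0$.

Below, functions on $\Omega$ are restricted to $S$ when a discrete operation is applied to them.

**Lemma 2.** *Given finitely many $g\in C^\infty(\Omega)\cap H^1(\Omega)$, there is a sequence of grids with $\delta\to0$ along which*
$$\mathsf Dg\to\nabla g,\qquad(1+\mathsf H)^{-1}\mathsf Dg\to\nabla Rg\qquad\text{in }L^2(\Omega).$$

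*Proof.* Let $f\in C^\infty(\Omega)\cap H^1(\Omega)$, and fix $\delta$. The cubes used for vertices, and for edges in each direction, cover $\Omega^{2\delta}$ and stay in a fixed compact subset of $\Omega$. As $h\to0$, the upper limits of the $L^2$ errors in $f|_S-f$ and $\mathsf Df-\nabla f$ are therefore at most $\|f\|_{H^1(\Omega\setminus\Omega^{2\delta})}$.

So we can choose $\delta\to0$ and $h=h(\delta)$ such that $f|_S\to f$ and $\mathsf Df\to\nabla f$, both for $f=g$ and for $f=w:=Rg$.

Put $w_S=(1+\mathsf D^*\mathsf D)^{-1}g$ and $\mathcal E(f,f')=\langle\mathsf Df,\mathsf Df'\rangle+\langle f,f'\rangle$. Then $\mathcal E(w_S,f)=\langle g,f\rangle$ for all vertex functions $f$, so $\mathcal E(w_S,w_S)$ is bounded. Along a subsequence, $w_S$ and $\mathsf Dw_S$ converge weakly. Summation by parts identifies the limits as $\tilde w$ and $\nabla\tilde w$ for some $\tilde w\in H^1(\Omega)$. Hence
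$$\int gw=\lim\mathcal E(w_S,w)=(\tilde w,w)_{H^1}=\int g\tilde w=\lim\mathcal E(w_S,w_S).$$
Also $\mathcal E(w,w)\to\|w\|_{H^1}^2=\int gw$. Therefore $\mathcal E(w_S-w,w_S-w)\to0$, and $(1+\mathsf H)^{-1}\mathsf Dg=\mathsf Dw_S\to\nabla w$. ∎

### Monotone eigenfunctions span $E$

Assume $E\ne\{0\}$, so that $\mu>0$, and let $E_+=\{u\in E:\nabla u\ge0\}$.

If $g\in C^\infty\cap H^1$ and $\nabla g\ge0$, then $\mathsf Dg\ge0$, because every edge lies in $\Omega$. Lemma 2 gives $\nabla Rg\ge0$. If $g$ also has mean zero, the spectral theorem shows that $((1+\mu)R)^mg$ converges in $L^2$ to the projection of $g$ onto $E$. So this projection lies in $E_+$.

Every mean-zero polynomial is a difference of two mean-zero polynomials with nonnegative gradient on $\Omega$: add and subtract a large multiple of $\sum_ix_i$ minus its mean. Hence $E_+-E_+$ is dense in $E$.

For $u\in E_+$, the function $\partial_iu$ is nonnegative and superharmonic. It is therefore strictly positive or identically zero.

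**Lemma 3.** *If $u,v\in E_+$ and $\partial_iv>0$, then $\partial_iu/\partial_iv$ is constant.*

*Proof.* Use Lemma 2 for $u$ and $v$, and put
$$a=(1+\mu)(1+\mathsf H)^{-1}\mathsf Du,\qquad b=(1+\mu)(1+\mathsf H)^{-1}\mathsf D(u+v).$$
Then $0\le a\le b$, $a\to\nabla u$ and $b\to\nabla(u+v)$. Moreover
$$(\mathsf H-\mu)a=(1+\mu)(\mathsf Du-a)\to0\quad\text{in }L^2,$$
and likewise for $b$.

For any edge functions $f$ and $t$, symmetry of $\mathsf H$ gives
$$\langle(\mathsf H-\mu)(tf),tf\rangle-\langle(\mathsf H-\mu)f,t^2f\rangle=-\frac{h^d}2\sum_{e\ne e'}\mathsf H_{ee'}f_ef_{e'}(t_e-t_{e'})^2.\tag{3}$$
First take $f=a$ or $f=b$, and let $t$ be a fixed smooth cutoff with compact support in $\Omega$. Then (3) bounds $\langle\mathsf H(tf),tf\rangle$. So the difference quotients $\partial_j^ha$ and $\partial_j^hb$ are bounded in $L^2_{\rm loc}$, and they converge weakly to the derivatives of the limits.

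Next take $f=b$, and choose $t$ with $0\le t\le1$ and $a=tb$. The left side of (3) tends to zero, and every term on the right is nonnegative. For edges $e=(z,i)$ and $e'=(z+he_j,i)$,
$$b_e\,\partial_j^ha_e-a_e\,\partial_j^hb_e=b_eb_{e'}\frac{t_{e'}-t_e}h .$$
By Cauchy–Schwarz and (3), this expression tends to zero in $L^1$.

With $\alpha=\partial_iu$ and $\beta=\partial_i(u+v)$, the limit gives $\beta\,\partial_j\alpha-\alpha\,\partial_j\beta=0$ for every $j$. Thus $\alpha/\beta$ is a constant less than $1$, which proves the lemma. ∎

Set $\beta_i=\partial_iv$ if some $v\in E_+$ has $\partial_iv>0$, and $\beta_i=0$ otherwise. By Lemma 3, $\partial_iu\in\mathbb R\beta_i$ for all $u\in E_+$. By density the same holds for all $u\in E$.

If $\nabla u$ vanishes at one point, it therefore vanishes identically, and $u=0$. So $u\mapsto\nabla u(x)$ is injective on $E$ for every $x\in\Omega$. This proves Theorem A. ∎

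## 4. Harmonic functions on convex sets

In Sections 4 and 5, $K\subset\mathbb R^n$ is open and convex, possibly unbounded, and $0\in K$. Constants $C$ depend only on $n$. Put
$$K_r=K\cap B(0,r),\qquad\|F\|_r^2=\frac1{|K_r|}\int_{K_r}|F|^2 .$$
By convexity $|K_r|/r^n$ is nonincreasing, so
$$\|F\|_s\le(r/s)^{n/2}\|F\|_r\qquad(s\le r).\tag{4}$$

A *test function for $K_r$* is an element of $H^1(K)$ that vanishes outside $K_s$ for some $s<r$. It need not vanish on $\partial K$.

We call $h\in H^1(K_r)$ *harmonic in $K_r$* if $\int\nabla h\cdot\nabla\varphi=0$ for all test functions. This includes the Neumann condition on $\partial K$. Subsolutions and supersolutions are defined by $\le0$ and $\ge0$ for $\varphi\ge0$. We take them to be bounded and in $H^1$ on each $K_s$, $s<r$.

Balls in a convex set satisfy volume doubling and the Poincaré inequality [20, 5], with constants depending only on $n$. Moser's estimates therefore hold with such constants (see [6, Chapter 8], together with a covering argument). For nonnegative subsolutions $q$ and nonnegative supersolutions $f$, they state that
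$$\sup_{K_{r/2}}q\le\frac C{|K_r|}\int_{K_r}q,\qquad\Big(\frac1{|K_{r/2}|}\int_{K_{r/2}}f^\kappa\Big)^{1/\kappa}\le C\inf_{K_{r/2}}f,\tag{5}$$
where $\kappa=\kappa(n)\in(0,1]$.

The next lemma is the standard Bochner inequality for convex sets; compare [11, Chapter 3].

**Lemma 4.** *Let $h$ be harmonic in $K_r$. On each $K_s$, $s<r$, the function $q=|\nabla h|^2$ is bounded and in $H^1$, and $\nabla^2h\in L^2$. For bounded test functions $\varphi\ge0$,*
$$-\int\nabla q\cdot\nabla\varphi\ \ge\ \int\varphi\,\Delta q=2\int\varphi|\nabla^2h|^2 .\tag{6}$$

*Proof.* Take $s<s'<r$ and $\chi\in C_c^\infty(B(0,r))$ equal to $1$ on $B(0,s')$. Exhaust $K_r$ by smooth convex domains $U_m\Subset K_r$. Let $h_m$ have mean zero and solve
$$\int_{U_m}\nabla h_m\cdot\nabla\varphi=\int_{U_m}\big(h\nabla\chi\cdot\nabla\varphi-\varphi\nabla h\cdot\nabla\chi+c_m\varphi\big)\qquad(\varphi\in H^1(U_m)).$$
Here $c_m$ is the mean of $\nabla h\cdot\nabla\chi$ over $U_m$, so $c_m\to0$. The function $\chi h$ solves the same problem on $K_r$ with constant $0$. The uniform Poincaré inequality and uniqueness give $1_{U_m}\nabla h_m\rightharpoonup\nabla(\chi h)$ in $L^2$.

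Within $B(0,s')$, the function $h_m$ is smooth up to $\partial U_m$, with $\Delta h_m=-c_m$ and $\partial_\nu h_m=0$. So $q_m=|\nabla h_m|^2$ satisfies
$$\Delta q_m=2|\nabla^2h_m|^2,\qquad\partial_\nu q_m=-2\,\mathrm{II}(\nabla h_m,\nabla h_m)\le0,$$
where $\mathrm{II}\ge0$ is the second fundamental form. This gives (6) for $h_m$.

By (5) on small balls and Caccioppoli's inequality, the $q_m$ are uniformly bounded in $L^\infty\cap H^1$ on $U_m\cap B(0,s)$. Also $\nabla h_m\to\nabla h$ smoothly on compact subsets of $K_{s'}$. Weak convergence and Fatou's lemma give (6). Taking $\varphi$ to be a cutoff gives the integrability of $|\nabla^2h|^2$. ∎

Write $G_h(r)=\sup_{K_r}|\nabla h|$. By (5) and (6), there is $C_0=C_0(n)\ge1$ such that
$$G_h(r/2)\le C_0\|\nabla h\|_r.\tag{7}$$

## 5. Uniform decay at a critical point

Gradients of harmonic functions have no modulus of continuity that is uniform over convex sets, as wedges of angle close to $\pi$ show. At an interior critical point, however, they do.

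**Proposition 5.** *There is $\alpha=\alpha(n)>0$ such that, if $h$ is harmonic in $K_r$ and $\nabla h(0)=0$, then*
$$G_h(s)\le(2s/r)^\alpha G_h(r)\qquad(0<s\le r).$$

The exponent does not depend on how thin $K$ is, or on the distance from $0$ to $\partial K$.

We first measure how far a linear function is from satisfying the Neumann condition. For $\xi\in\mathbb R^n$ put
$$\varepsilon_r(\xi)=\min\{\|\xi-\nabla\ell\|_r:\ \ell\text{ harmonic in }K_r\},\qquad[\xi]_r=\sup_{s\le r}\varepsilon_s(\xi).$$
Both are seminorms, and $[\xi]_r$ is nondecreasing in $r$. By orthogonal projection in the space of gradients,
$$\varepsilon_r(\xi)=\sup\Big\{\frac1{|K_r|}\int\xi\cdot\nabla\varphi:\ \varphi\text{ a test function for }K_r,\ \|\nabla\varphi\|_r\le1\Big\}.$$

**Lemma 6.** *For each $\gamma>0$ there is $\tau=\tau(n,\gamma)>0$ such that $\varepsilon_r(\xi)\le\tau|\xi|$ implies $[\xi]_r\le\gamma|\xi|$.*

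*Proof.* Normalize $r=|\xi|=1$, and let $0<a\le1/(4n+8)$. For $|t|\le1/2$ put
$$I(t)=\frac1{|K_1|}\int_K(a-|z-t\xi|)_+\,dz .$$
Then $I(0)\ge(a/2)^{n+1}$ and $|I'|\le\tau$. If $\tau\le(a/2)^{n+1}$, then $I(\pm\frac12)>0$. So there are points $p_\pm\in K$ with $|p_\pm\mp\xi/2|<a$.

Let $s\le a$, and let $\varphi\ge0$ be a test function for $K_s$. By convexity $(z-p_\pm)\cdot\nu\ge0$ on $\partial K$, so $\int_K\operatorname{div}(\varphi\,(z-p_\pm))\ge0$. The two signs together give
$$\Big|\int\xi\cdot\nabla\varphi\Big|\le4a\int|\nabla\varphi|+2n\int\varphi.\tag{8}$$
Apply (8) to $\varphi e^{\xi\cdot z/s}$ to obtain
$$\Big(\frac{1-4a}s-2n\Big)\int\varphi e^{\xi\cdot z/s}\le(1+4a)\int|\nabla\varphi|e^{\xi\cdot z/s}.$$
The coefficient on the left is at least $1/(2s)$, so $\int\varphi\le Cs\int|\nabla\varphi|$.

Substituting in (8) gives $|\int\xi\cdot\nabla\varphi|\le Ca\int|\nabla\varphi|$. This extends to signed $\varphi$ by taking positive and negative parts. Thus $\varepsilon_s(\xi)\le Ca$ for $s\le a$.

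For $a\le s\le1$, (4) gives $\varepsilon_s(\xi)\le a^{-n/2}\tau$. Choose $a$ small, and then $\tau$ small. ∎

**Lemma 7.** *For each $\gamma>0$ there is $\sigma=\sigma(n,\gamma)\in(0,1)$ with the following property. Let $h$ be harmonic in $K_r$, with $0<G_h(r)<\infty$ and $G_h(r/2)\ge(1-\sigma)G_h(r)$. Then there is $\zeta\in\mathbb R^n$ with*
$$|\zeta|=G_h(r),\qquad\|\nabla h-\zeta\|_{r/4}\le\gamma|\zeta|,\qquad[\zeta]_{r/4}\le\gamma|\zeta| .$$

*Proof.* Normalize $r=G_h(r)=1$. The function $f=1-|\nabla h|^2$ is a supersolution with $0\le f\le1$ and $\inf_{K_{1/2}}f\le2\sigma$. By (5), $\|f\|_{1/2}^2\le C\sigma^\kappa$.

Fix a cutoff $\chi\in C_c^\infty(B(0,\frac12))$ equal to $1$ on $B(0,\frac14)$. Testing (6) with $\chi^2/(f+\sigma)$ gives
$$\int\frac{\chi^2|\nabla f|^2}{(f+\sigma)^2}\le4\int|\nabla\chi|^2 .$$
Testing with $\chi^2$ and using Cauchy–Schwarz then gives
$$\int\chi^2|\nabla^2h|^2\le\int|\chi||\nabla\chi||\nabla f|\le C|K_{1/2}|\,\|f+\sigma\|_{1/2}.$$

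By the Poincaré inequality, $\nabla h$ is within $o(1)$ of a constant vector in $\|\cdot\|_{1/4}$ as $\sigma\to0$, uniformly in $K$ and $h$. Since $\|f\|_{1/4}=o(1)$, this vector can be taken to be a unit vector $\zeta$. Finally $\varepsilon_{1/4}(\zeta)\le\|\nabla h-\zeta\|_{1/4}$, and Lemma 6 applies. ∎

**Lemma 8.** *For each $\gamma>0$ there is $\rho(\gamma)\in(0,\frac12)$, depending also on $n$, with the following property. If $g$ is harmonic in $K_r$ and $\|\nabla g\|_r\le1$, then there are $s\in[\rho(\gamma)r,r/2]$ and $\zeta\in\mathbb R^n$ with*
$$|\zeta|\le C_0,\qquad\|\nabla g-\zeta\|_s\le\tfrac1{16},\qquad[\zeta]_s\le\gamma .$$

*Proof.* By (7), $G_g(r/2)\le C_0$. Take $\sigma$ from Lemma 7 for the parameter $\min(\gamma,\frac1{16})/C_0$, and take $m\ge1$ with $C_0(1-\sigma)^m\le\frac1{16}$.

If $G_g(2^{-k-1}r)\le(1-\sigma)G_g(2^{-k}r)$ for all $1\le k\le m$, take $\zeta=0$ and $s=2^{-m-1}r$. Otherwise apply Lemma 7 at a radius $2^{-k}r$ where this inequality fails. In both cases $\rho=2^{-m-2}$ works. ∎

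*Proof of Proposition 5.* Put $\eta=1/(4C_0)$, $\gamma_n=1$ and $\delta_n=\eta\rho(1)^{n/2}/8$. For $k=n-1,\dots,1$ define
$$\gamma_k=\frac{\delta_{k+1}}{16},\qquad\delta_k=\min\Big\{\frac{\eta\,\rho(\gamma_k)^{n/2}}8,\ \frac{\delta_{k+1}}{2+16C_0}\Big\}.$$
Call a radius $t\le r$ *good* if there are a subspace $V$, of some dimension $k\ge1$, and a nonzero $\xi\in V$ such that
$$[v]_t\le\delta_k|v|\quad(v\in V),\qquad\|\nabla h-\xi\|_t\le\eta|\xi| .$$

*Claim: if $t$ is good, then some $s\le t/2$ is good.*

Multiply $h$ by a constant so that $|\xi|=1$. Choose $\ell$ harmonic in $K_t$ with $\|\nabla\ell-\xi\|_t\le\delta_k\le\eta$. Apply Lemma 8, with parameter $\gamma_k$, to $g=(h-\ell)/(2\eta)$. By (4), the resulting $s$ and $\zeta$ satisfy
$$\|\nabla h-\xi-2\eta\zeta\|_s\le\frac\eta8+\rho(\gamma_k)^{-n/2}\delta_k\le\frac\eta4 .$$
Write $\zeta=\zeta'+\zeta''$ with $\zeta'\in V$ and $\zeta''\perp V$.

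If $|\zeta''|\le\frac18$, keep $V$ and put $\xi'=\xi+2\eta\zeta'$.

If $|\zeta''|>\frac18$, then $k<n$. Put $e=\zeta''/|\zeta''|$, replace $V$ by $V'=V\oplus\mathbb Re$, and put $\xi'=\xi+2\eta\zeta$. We have $[e]_s\le8(\gamma_k+C_0\delta_k)$. Hence for $v\in V'$,
$$[v]_s\le\big(\delta_k+8\gamma_k+8C_0\delta_k\big)|v|\le\delta_{k+1}|v| .$$

In both cases $|\xi'|\ge1-2\eta C_0=\frac12$ and $\|\nabla h-\xi'\|_s\le\eta/2\le\eta|\xi'|$. This proves the claim.

If some radius were good, there would therefore be a good $s$ with $B(0,s)\subset K$. The mean value property would give $|\nabla h(0)-\xi|\le\eta|\xi|$ for some $\xi\ne0$, contradicting $\nabla h(0)=0$. So no radius is good.

We may assume $G_h(r)<\infty$. Take $\sigma=\sigma(n,\delta_1)$ from Lemma 7. If $G_h(t/2)>(1-\sigma)G_h(t)$ for some $t\le r$, then $t/4$ is good, with $V=\mathbb R\zeta$. Hence $G_h(t/2)\le(1-\sigma)G_h(t)$ for all $t\le r$. Iterating gives the proposition, with $2^{-\alpha}=1-\sigma$. ∎

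## 6. Eigenfunctions on convex domains

Let $\Omega$ be bounded and convex, scaled so that $\mu=1$, and let $u$ be a second eigenfunction. Constants $C$ now depend only on $d$.

### A gradient estimate

The function $h(x,t)=u(x)\cosh t$ is harmonic, with the Neumann condition, on $\Omega\times\mathbb R$. By Lemma 4, $u$ is Lipschitz on $\overline\Omega$. Consider the inequality
$$-\int_\Omega\nabla q\cdot\nabla\varphi\ge\int_\Omega\varphi\,\Delta q\qquad\text{for all bounded }0\le\varphi\in H^1(\Omega).\tag{9}$$
By (1), it holds with equality when $q$ is a smooth function of $u$. Applying (6) to $h$ with product test functions then shows that it holds for $q=|\nabla u|^2$. The identity
$$\nabla(fq)\cdot\nabla\varphi=\nabla q\cdot\nabla(f\varphi)+\nabla f\cdot\nabla(q\varphi)-2\varphi\,\nabla f\cdot\nabla q$$
extends (9) to $F(u)|\nabla u|^2$ for every smooth $F>0$.

**Lemma 9.** *Let $u$ attain its maximum $M$ at $p\in\overline\Omega$. If $x\in\Omega$ and $|x-p|\le s$, then*
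$$u(x)\ge M(1-s)e^s,\qquad|\nabla u(x)|\le Mse^s .$$

*Proof.* The function $(1-t)e^t$ decreases from $1$ to $-\infty$ on $[0,\infty)$. For $M'>M$, define $Z$ by $u=M'(1-Z)e^Z$. Then $Z$ is bounded, and bounded away from $0$.

Put $P=|\nabla Z|^2-1$, which satisfies (9). The equation $\Delta u=-u$ becomes
$$\Delta Z=-2-(1+1/Z)P .$$
Hence
$$\Delta P\ge2\nabla Z\cdot\nabla\Delta Z=-2(1+1/Z)\nabla Z\cdot\nabla P+\frac{2|\nabla Z|^2}{Z^2}P .$$
Let $\omega=Z^2e^{2Z}$, so that $\nabla\omega=2(1+1/Z)\,\omega\nabla Z$. Taking $\varphi=\omega P_+$ in (9) gives
$$-\int\omega|\nabla P_+|^2\ge\int P_+(\omega\Delta P+\nabla\omega\cdot\nabla P)\ge2\int\frac{\omega|\nabla Z|^2}{Z^2}P_+^2 .$$
Thus $P\le0$, and $Z$ is $1$-Lipschitz.

As $M'\downarrow M$ we have $Z(p)\to0$. Both estimates now follow from $Z(x)\le Z(p)+s$ and $|\nabla u|\le M'Ze^Z$. ∎

### Three elementary facts

**Test functions.** Suppose $f_1,f_2\in H^1(\Omega)$ are nonzero, $f_1f_2=0$, and both have Rayleigh quotient at most $1$. A nontrivial combination with mean zero is then a second eigenfunction, hence analytic. Therefore
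$$f_1\text{ and }f_2\text{ cannot both vanish on the same nonempty open subset of }\Omega.\tag{10}$$
In particular, $\{u>0\}$ and $\{u<0\}$ are connected, which is Courant's theorem.

**Diameter** (compare [17]). Let $\lambda$ be the radius of the ball in $\mathbb R^d$ whose first Dirichlet eigenvalue is $1$. The trial function $\lambda^2-|x|^2$ gives $\lambda^2\le d(d+4)/2<(d+\frac12)^2$.

For $z\in\overline\Omega$, let $f_z$ be the positive first Dirichlet eigenfunction of $B(z,\lambda)$, extended by zero and restricted to $\Omega$. It is radially decreasing, so convexity gives $\partial_\nu f_z\le0$ on $\partial\Omega\cap B(z,\lambda)$. Its Rayleigh quotient on $\Omega$ is therefore at most $1$. By (10),
$$\operatorname{diam}\Omega\le2\lambda<2d+1.\tag{11}$$

**Flux.** For $A\in\overline\Omega$ put
$$\Omega_r=\Omega\cap B(A,r),\qquad\Sigma_r=\overline\Omega\cap\partial B(A,r),\qquad w_A(r)=\operatorname{diam}\Sigma_r .$$
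Suppose $\Omega\cap\Sigma_r\ne\emptyset$. Test (1) with a radial cutoff that falls linearly from $1$ at radius $r$ to $0$ at radius $r+t$, and let $t\downarrow0$. This gives $\int_{\Omega_r}u=-\int_{\Omega\cap\Sigma_r}\partial_ru$.

By convexity, $\Omega_r$ contains the open cone over $\Omega\cap\Sigma_r$ with apex $A$. Hence
$$\frac1{|\Omega_r|}\int_{\Omega_r}u\le\frac dr\sup_{\Omega\cap\Sigma_r}|\nabla u|.\tag{12}$$

### Locating extrema and critical points

**Proposition 10.** *Let $A\in\overline\Omega$. Let $p$ be any maximum point and $p'$ any minimum point of $u$, and put $r=\min(|p-A|,|p'-A|)$. If $r>0$, then $r<(2d+1)\,w_A(r)$.*

*Proof.* Replacing $u$ by $-u$ if necessary, assume $r=|p-A|$. Put $M=u(p)$ and $s=w_A(r)$, and suppose $s\le r/(2d+1)$. By (11), $s<1$. Lemma 9 gives
$$u\ge m:=M(1-s)e^s>0\ \text{ on }\Sigma_r,\qquad|\nabla u|\le Mse^s\ \text{ on }\Omega\cap\Sigma_r .$$
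In particular $|p'-A|>r$, so $\Omega\cap\Sigma_r\ne\emptyset$.

The connected set $\{u<0\}$ misses $\Sigma_r$ and has points near $p'$. Hence $u\ge0$ on $\Omega_r$. Applying (10) to $f_A$ and $u^-$ gives $r\le\lambda$.

Test (1) with $\varphi=(m-u)_+1_{\Omega_r}\in H^1(\Omega)$. This gives $-\int|\nabla\varphi|^2=\int u\varphi\ge0$. So $\varphi=0$, and $u\ge m$ on $\Omega_r$.

Now (12) yields $1-s\le ds/r$. Therefore
$$r\le(d+r)s\le\frac{d+\lambda}{2d+1}\,r<r,$$
a contradiction. ∎

**Proposition 11.** *There is $c_d>0$ with the following property. Let $A\in\overline\Omega$ be a maximum point of $u$. Let $p\in\Omega\setminus\{A\}$ be a critical point with $u(p)\ge0$, and put $r=|p-A|$. Then $\sup_{s\le r}w_A(s)>c_d\,r$.*

*Proof.* Normalize $u(A)=1$ and put $\theta=r^{-1}\sup_{s\le r}w_A(s)$. We may assume $\theta<1$. By Lemma 9 and (11),
$$|u|\le C,\qquad|\nabla u(x)|\le C|x-A|\qquad\text{in }\Omega.$$

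Apply Proposition 5 to $h=u\cosh t$ on $\Omega\times\mathbb R$, centred at its critical point $(p,0)$. The bounds above give $G_h(r)\le Cr$. Every point of $\Sigma_r$ is within $\theta r$ of $p$, so $|\nabla u|\le C\theta^\alpha r$ on $\Omega\cap\Sigma_r$. By (12),
$$\frac1{|\Omega_r|}\int_{\Omega_r}u\le C\theta^\alpha.\tag{13}$$

We claim that $\max_{\Sigma_s}u\ge0$ for $0<s<r$. Otherwise the connected set $\{u>0\}$ lies in $B(A,s)$. Then $u$ is nonpositive and subharmonic near $p$, with $u(p)=0$. The strong maximum principle and analyticity give $u\equiv0$, which is impossible.

Since $|\nabla u|\le C$ and $r\le C$, the claim implies $u\ge-C\theta$ on $\Omega_r$. By Lemma 9 and (11), $u\ge\frac12$ on $\Omega_{r/(4d+2)}$. This set has volume at least $(4d+2)^{-d}|\Omega_r|$. Combining these bounds with (13),
$$\tfrac12(4d+2)^{-d}\le C\theta+C\theta^\alpha .$$
So $\theta$ is bounded below by a positive constant depending only on $d$. ∎

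### Proof of Theorem B

If the opening at $A$ is $\theta$, then $w_A(r)\le\theta r$ for all $r$.

*Part 1.* By Proposition 10, every pair consisting of a maximum point and a minimum point contains $A$. So $A$ is an extremum point, and it is the only one of its type. In particular $u(A)\ne0$ for every nonzero $u\in E$, whence $\dim E=1$. Two distinct such points must be of opposite types.

*Part 2.* Take $\theta_d=\min\{c_d,1/(2d+1)\}$. By part 1, one vertex is the maximum point and the other is the minimum point. Proposition 11, applied to $u$ and to $-u$, excludes every interior critical point.

*Part 3.* Here we drop the normalization $\mu=1$. Let $d\ge10$, $\epsilon=6/d$, and
$$\Omega=\{(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}:\ \max(|y|,|z|)<\epsilon(1-|x|)\}.$$
Both tips have opening at most $2\sqrt2\,\epsilon<17/d$. The trial function $y$ gives
$$\mu\le\frac{3(d+2)}{d\,\epsilon^2}\le\frac{d^2}{10}.$$

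Let $f\in H^1(\Omega)$ be nonzero and odd in $x$. Write $X=(x,y,z)$ and $A=(1,0,0)$, and integrate $\operatorname{div}(f^2(X-A))$ over the cone $\Omega\cap\{x>0\}$. The boundary terms vanish, so on this cone
$$d\int f^2=-2\int f\,(X-A)\cdot\nabla f\le2\sqrt{1+2\epsilon^2}\,\|f\|_{L^2}\|\nabla f\|_{L^2}.$$
Since $2\epsilon^2<1$, the Rayleigh quotient of $f$ exceeds $d^2/8$.

Every second eigenfunction is therefore even in $x$ and takes the same value at both tips. Neither tip is a unique maximum or minimum point. ∎

### Proof of Theorem C

Choose coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ with $A=0$ and $A'=(L,0)$. On $\overline\Omega$ we have $0\le x\le L$ and $|y|\le W$.

If $(x,y)$ and $(\tilde x,\tilde y)$ in $\overline\Omega$ are equidistant from $A$, then $|x-\tilde x|^2\le|x^2-\tilde x^2|\le W^2$. Hence $w_A\le\sqrt5\,W$, and likewise $w_{A'}\le\sqrt5\,W$.

Put $r_0=\sqrt5(2d+1)W$, and take any maximum point and any minimum point. By Proposition 10, one of them is within $r_0$ of $A$, and one is within $r_0$ of $A'$. If $L>2r_0$, these are different points. If $L\le2r_0$, all of $\overline\Omega$ is within $(r_0^2+W^2)^{1/2}$ of $\{A,A'\}$. In both cases every extremum is within $r_1=3(2d+1)W$ of $\{A,A'\}$.

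Now let $p\in\Omega$ be a critical point. We may assume that $u(p)\ge0$ and that a maximum point $z$ satisfies $|z-A|\le r_1$. The points of $\overline\Omega\cap\partial B(z,s)$ have first coordinate in $[s-r_1-W,\ s+r_1]$. Thus $w_z(s)\le2r_1+3W$ for every $s$.

Proposition 11 gives $|p-z|\le(2r_1+3W)/c_d$. Therefore $|p-A|\le C_dW$. ∎
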